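# Fine's inequality for elementary symmetric functions modulo $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be a prime, and let $P_k(0)$ be the limit, as $n\to\infty$, of the probability that the $k$th elementary symmetric function of $n$ random residues is divisible by $p$. In 1950 Fine proved that $P_k(0)\geqslant 1/p$ for $p=2,3$, and asked whether this holds for all primes. We show that
$$P_{p+3}(0)=\frac1p+\Big(\frac p3\Big)\frac{p-1}{2p^{(p+1)/2}}$$
for every prime $p>5$. Thus the inequality fails for all primes $p\geqslant 11$ with $p\equiv2\pmod 3$. A similar formula holds over every extension of $\mathbb F_p$ of odd degree. We also prove that $P_k(0)\geqslant 1/p-1/p^2$ for all $k$, and that for a fixed prime only finitely many degrees, up to factors of $p$, violate Fine's inequality.

2020 *Mathematics Subject Classification.* Primary 11T06; Secondary 05A10, 11B65, 11T24.

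## 1. Introduction

Let $q$ be a power of a prime $p$, and let $e_k$ denote the $k$th elementary symmetric function. For $k\in\mathbb Z^+=\{1,2,\ldots\}$ and $a\in\mathbb F_q$, set
$$P_k(a)=\lim_{n\to\infty}\frac{|\{x\in\mathbb F_q^n:\ e_k(x)=a\}|}{q^n}.$$
The numerator is a sum of multinomial coefficients, since $e_k(x)$ depends only on how often each field element occurs in $x$.

For $q=p$ these limits were introduced by Fine [F]. He showed that they exist, and that $P_k(a)=1/p$ for all $a$ if $k=dp^l$ with $1\leqslant d<p$. For $p=2,3$ he proved that
$$P_k(0)\geqslant\frac1p\qquad\text{for all }k\in\mathbb Z^+.\tag{1.1}$$
For these two primes he also found that equality occurs only when $k=dp^l$, that $P_k(0)\geqslant P_k(a)$, and that $P_{kp}(a)=P_k(a)$. He asked whether these four properties persist for general $p$.

Aberth [A] refuted the last three by examples with $p=5$. Smith [S] extended one of these examples by proving that
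$$P_{p+1}(a)=\frac1p+\Big(\frac{2a}p\Big)\frac1{p^{(p+1)/2}}\qquad(p>3),\tag{1.2}$$
where $(\frac{\cdot}{p})$ is the Legendre symbol. Their examples all satisfy (1.1). Medina, Sepúlveda and Serna-Rapello [MSS] reviewed this work and studied the limits over arbitrary finite fields. As far as we know, the question about (1.1) has remained open. We answer it in the negative.

Let $p$ be odd and let $q=p^f$ with $f$ odd. Write
$$s=p^{(f+1)/2}\qquad\text{and}\qquad u=p^{(f-1)/2},$$
so that $su=q$. In Fine's setting $q=s=p$ and $u=1$. Let $\eta$ be the quadratic character of $\mathbb F_q$, with $\eta(0)=0$.

For $0\leqslant d\leqslant p-2$, let $\mathcal M_d$ be the set of monic polynomials of degree $d$ over $\mathbb F_q$. Given $g\in\mathcal M_d$, let $W$ be the polynomial of degree $d+1$ with $W'=g$ and $W(0)=0$, and define
$$\Phi(g)=\sum_{g(\rho)=0}\rho^s\big(W(\rho)-W(\rho^q)\big)\in\mathbb F_q.\tag{1.3}$$
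The roots are taken in an algebraic closure and counted with multiplicity. Note that $\Phi(g)=0$ if $g$ splits over $\mathbb F_q$.

**Theorem 1.1.** *With the above notation, let $k=s+r$, where $r\in\mathbb Z^+$ and $2(ru+1)<k$. (For $q=p$ this means $1\leqslant r\leqslant p-3$.) Let $a\in\mathbb F_q$. If $r$ is odd, then*
$$P_k(a)=\frac1q+\frac1{q^{k/2}}\sum_{g\in\mathcal M_{r-1}}\eta\big(2a-2\Phi(g)\big).\tag{1.4}$$
*If $r$ is even, then*
$$P_k(a)=\frac1q+\frac{|\{g\in\mathcal M_{r-1}:\ \Phi(g)=a\}|-q^{r-2}}{q^{(k-1)/2}}.\tag{1.5}$$
*In particular, for $p>5$ we have*
$$P_{s+3}(0)=\frac1q+\Big(\frac3p\Big)\Big(\frac{-1}p\Big)^{(f+1)/2}\frac{q-1}{2q^{(s+1)/2}}.\tag{1.6}$$

Smith's formula (1.2) is the case $f=r=1$ of (1.4). The case $f=1$, $r=3$ settles Fine's question.

**Corollary 1.1.** *For every prime $q=p>5$ we have*
$$P_{p+3}(0)=\frac1p+\Big(\frac p3\Big)\frac{p-1}{2p^{(p+1)/2}}.\tag{1.7}$$
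*If moreover $p\equiv2\pmod3$, then $(1.1)$ is false, and $p+3$ is the least degree for which it fails.*

*Proof.* Since $(\frac{-3}p)=(\frac p3)$, formula (1.7) is (1.6) with $f=1$. We have $P_k(0)=1/p$ for $k\leqslant p$ by Fine's result, and for $k=p+1$ by (1.4). As $\Phi$ vanishes on $\mathcal M_1$, (1.5) gives
$$P_{p+2}(0)=\frac1p+\frac{p-1}{p^{(p+1)/2}}>\frac1p.\qquad\square$$

For example, modulo $11$ we get
$$P_{14}(0)=\frac1{11}-\frac5{11^6}.$$
Hence $e_{14}(x_1,\ldots,x_n)\equiv0\pmod{11}$ has fewer than $11^{n-1}$ solutions for all large $n$.

**Corollary 1.2.** *Let $p>5$ be a prime with $p\not\equiv1\pmod{12}$. Then there are infinitely many fields $\mathbb F_q$ of characteristic $p$ over which $P_k(0)<1/q$ for some $k$.*

*Proof.* If $p\equiv5,11\pmod{12}$, then $(\frac{-3}p)=-1$, and we take $f\equiv1\pmod4$ in (1.6). If $p\equiv7\pmod{12}$, then $(\frac3p)=-1$, and we take $f\equiv3\pmod4$. $\square$

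Our second theorem limits both the size and the number of the violations of (1.1). We write $\nu_p(k)$ for the exponent of $p$ in $k$.

**Theorem 1.2.** *Let $q=p$ be an odd prime and let $k\in\mathbb Z^+$.*

(i) *We have*
$$P_k(0)\geqslant\frac1p-\frac1{p^2}.\tag{1.8}$$

(ii) *Put $K_p=p^{2p^{4p}+2}$. If $k/p^{\nu_p(k)}\geqslant K_p$, then $P_k(0)>1/p$.*

We have not tried to optimize $K_p$.

A function on $\mathbb F_q^n$ is *balanced* if it takes all values in $\mathbb F_q$ equally often. A conjecture of Cusick, Li and Stănică [CLS], extended to all finite fields in [ACGMR], predicts in particular that $e_k$ can be balanced only when $k$ is a power of $p$. For $q=2$, Castro and Medina [CM] proved this when $n$ is large in terms of $k$. Theorem 1.2(ii) gives the same conclusion over $\mathbb F_p$ outside finitely many families of degrees $k_0p^l$ $(l=0,1,2,\ldots)$.

Corollary 1.1 disproves (1.1) as a statement about all primes, but it does not classify the primes for which (1.1) holds. We leave this undecided for $p=5$ and for $p\equiv1\pmod3$.

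Section 2 contains four lemmas on truncated power series. We prove Theorem 1.1 in Section 3 and Theorem 1.2 in Section 4.

## 2. Some Lemmas

For a power series $E$ in $T$, let $c_j(E)$ be the coefficient of $T^j$. Let $U_k$ be the multiplicative group of series over $\mathbb F_q$ with constant term $1$, taken modulo $T^{k+1}$. It has order $q^k$. Groups of this kind are familiar from the work of Hayes [H]. Let $G_k$ be the subgroup generated by the elements $1-bT$ with $b\in\mathbb F_q$.

For $E\in U_k$, define $\sigma_1(E),\ldots,\sigma_k(E)$ by
$$-\frac{TE'(T)}{E(T)}\equiv\sum_{j=1}^k\sigma_j(E)T^j\pmod{T^{k+1}}.$$
Each $\sigma_j$ is a homomorphism from $U_k$ to the additive group of $\mathbb F_q$. If $E$ is represented by the polynomial $\prod_\rho(1-\rho T)$, then $\sigma_j(E)=\sum_\rho\rho^j$. In particular $\sigma_{pj}=\sigma_j^p$ when $pj\leqslant k$. We also have Newton's identities
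$$jc_j+\sigma_1c_{j-1}+\cdots+\sigma_{j-1}c_1+\sigma_j=0\qquad(1\leqslant j\leqslant k).\tag{2.1}$$

The first lemma is a form of the known existence of the limits [F, MSS].

**Lemma 2.1.** *$P_k(a)$ is the proportion of elements $E\in G_k$ with $c_k(E)=a$.*

*Proof.* Choose $M$ with $p^M>k$. Then $(1-bT)^{p^M}=1$ in $U_k$, so
$$(n_b)_{b\ne0}\longmapsto\prod_{b\neq0}(1-bT)^{n_b}\tag{2.2}$$
is a homomorphism of $(\mathbb Z/p^M\mathbb Z)^{q-1}$ onto $G_k$.

Let $x$ be uniformly distributed in $\mathbb F_q^n$, and let $n_b$ be the number of its coordinates equal to $-b$. Then $e_k(x)$ is the coefficient of $T^k$ in (2.2). If $\zeta_b$ $(b\ne0)$ are complex $p^M$th roots of unity, not all equal to $1$, then the multinomial theorem gives
$$\frac1{q^n}\sum_{\sum_b n_b=n}\frac{n!}{\prod_bn_b!}\prod_{b\ne0}\zeta_b^{n_b}=\bigg(\frac{1+\sum_{b\ne0}\zeta_b}{q}\bigg)^n\longrightarrow0.$$
So the distribution of $(n_b)_{b\ne0}$ modulo $p^M$ tends to the uniform one. Its image under (2.2) therefore tends to the uniform distribution on $G_k$. $\square$

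From now on $p$ and $f$ are odd, and $s,u$ are as in Section 1. The next proof uses the usual count of cyclotomic cosets from the theory of BCH codes.

**Lemma 2.2.** *We have $G_s=U_s$.*

*Proof.* Let $J=\{1\leqslant j<s:\ p\nmid j\}$, and consider the homomorphism
$$\sigma=(\sigma_j)_{j\in J}:\ U_s\to\mathbb F_q^J.$$
We first show that $\sigma(G_s)=\mathbb F_q^J$. Otherwise there are $\lambda_j\in\mathbb F_q$, not all zero, such that
$$\operatorname{Tr}_{\mathbb F_q/\mathbb F_p}\sum_{j\in J}\lambda_jb^j=\sum_{j\in J}\sum_{l=0}^{f-1}\lambda_j^{p^l}b^{jp^l}=0\qquad\text{for all }b\in\mathbb F_q.\tag{2.3}$$

The exponents $jp^l$ in (2.3) are pairwise incongruent modulo $q-1$. Indeed, $J\subseteq[1,q-1]$, so a coincidence would give $jp^l\equiv j'\pmod{q-1}$ with $j,j'\in J$ and $0<l<f$. Interchanging $j$ and $j'$ if necessary, we may assume that $l\leqslant(f-1)/2$. Then $jp^l\leqslant(s-1)u\leqslant q-1$. Hence $jp^l=j'$, which contradicts $p\nmid j'$.

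After reducing its exponents into $[1,q-1]$, (2.3) says that a nonzero polynomial of degree less than $q$ vanishes on $\mathbb F_q$. This is impossible, so $\sigma(G_s)=\mathbb F_q^J$.

If $E\in\ker\sigma$, then $\sigma_j(E)=0$ for all $j\leqslant s$, because $\sigma_{pj}=\sigma_j^p$. By (2.1), $E$ is then a polynomial in $T^p$, and so it is a $p$th power in $U_s$. Therefore $U_s=G_sU_s^p$. Iterating, we get $U_s=G_sU_s^{p^M}$ for every $M$, and $U_s^{p^M}$ is trivial for large $M$. $\square$

**Lemma 2.3.** *Let $k=s+r$ with $1\leqslant r<p$. Then $G_k$ consists exactly of those $E\in U_k$ which satisfy*
$$\sigma_{s+i}(E)=\sigma_{iu+1}(E)^s\qquad(i=1,\ldots,r).\tag{2.4}$$
*Moreover, truncation is an isomorphism from $G_k$ onto $U_s$.*

*Proof.* Both sides of (2.4) are homomorphisms. They agree on the generators of $G_k$, since $(b^{iu+1})^s=b^{iq+s}=b^{s+i}$ for $b\in\mathbb F_q$. So (2.4) holds on $G_k$.

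For $1\leqslant i\leqslant r$ we have $p\nmid s+i$ and $iu+1\leqslant s$. Thus (2.1) and (2.4) determine $c_{s+1},\ldots,c_{s+r}$ successively from $c_1,\ldots,c_s$. Hence (2.4) has at most $q^s$ solutions in $U_k$. On the other hand, $G_k$ maps onto $U_s$ by Lemma 2.2. Both assertions follow. $\square$

For the last lemma let $q=p$. Let $E_0,E_1,\ldots$ be independent random polynomials, each of the form $\prod_{b\neq0}(1-bT)^{d_b}$ with the $d_b$ independent and uniform in $\{0,\ldots,p-1\}$. Put
$$\mathbf E(T)=\prod_{i\geqslant0}E_i(T^{p^i}).\tag{2.5}$$
This is the product (2.2) with its exponents written in base $p$, as in the usual proof of Lucas' congruence. Hence $\mathbf E$ modulo $T^{k+1}$ is uniformly distributed on $G_k$, and
$$P_k(a)=\Pr\big(c_k(\mathbf E)=a\big).$$
By Lemma 2.2, the coefficients $c_1(\mathbf E),\ldots,c_p(\mathbf E)$ are independent and uniform in $\mathbb F_p$.

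**Lemma 2.4.** *Let $V\in\mathbb F_p[T]$ with $V(0)\ne0$, and let $1\leqslant m<p^2$. Then*
$$\Pr\big(c_m(V\mathbf E)=0\big)\geqslant\frac{p-1}{p^2}.$$

*Proof.* If $m<p$, then $c_m(V\mathbf E)$ is uniform, since it equals $V(0)c_m(\mathbf E)$ plus terms involving only earlier coefficients.

Now let $m=dp+t$ with $1\leqslant d<p$ and $0\leqslant t<p$. Write $\mathbf E(T)=E_0(T)\tilde{\mathbf E}(T^p)$, where $\tilde{\mathbf E}$ is distributed like $\mathbf E$ and is independent of $E_0$. Then
$$c_m(V\mathbf E)=\sum_{j=0}^dc_{jp+t}(VE_0)\,c_{d-j}(\tilde{\mathbf E}).$$
The multiplier of $c_d(\tilde{\mathbf E})$ is $c_t(VE_0)=c_t(V\mathbf E)$. It equals $V(0)$ if $t=0$, and is uniform if $t>0$. So it is nonzero with probability at least $1-1/p$. Conditionally on any $E_0$ for which it is nonzero, $c_m(V\mathbf E)$ is uniform. $\square$

## 3. Proof of Theorem 1.1

The hypothesis $2(ru+1)<pu+r$ implies that $r<p$ and
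$$r<ru+1<\frac k2<s.\tag{3.1}$$
In particular Lemma 2.3 applies. Put $h=\lfloor k/2\rfloor$. We shall average over a subgroup on which multiplication is linear. This is the standard stationary phase device for exponential sums to prime power moduli.

Let
$$H=\bigg\{1+\sum_{j=h+1}^sy_jT^j:\ y_j\in\mathbb F_q\bigg\}\subseteq U_k.$$
Since $2(h+1)>k$, an element $Y\in H$ has $\sigma_j(Y)=-jy_j$ for $h<j\leqslant s$, and $\sigma_j(Y)=0$ for all other $j\leqslant k$. By (3.1), both sides of (2.4) vanish at $Y$. Hence $H\subseteq G_k$.

By Lemma 2.3, truncation maps $G_k$ onto $U_h$ with a kernel of order $q^{s-h}$. This kernel contains $H$, so it equals $H$. Thus $H$ has $q^h$ cosets in $G_k$, one for each value of $(c_1,\ldots,c_h)$.

For $E\in G_k$ and $Y\in H$ we have
$$c_k(EY)=c_k(E)+\sum_{j=h+1}^sy_jc_{k-j}(E).\tag{3.2}$$
Call the coset $EH$ *exceptional* if
$$c_r(E)=c_{r+1}(E)=\cdots=c_{k-h-1}(E)=0.$$
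This condition depends only on the coset, as $k-h-1\leqslant h$. By (3.2), $c_k$ is constant on each exceptional coset and is equidistributed on every other coset. It remains to find its values on the exceptional cosets.

Let
$$g(X)=X^{r-1}+a_1X^{r-2}+\cdots+a_{r-1}=\prod_\rho(X-\rho)\in\mathcal M_{r-1},$$
and put $a_0=1$. Define
$$C(T)=\sum_{j=0}^{r-1}a_jT^j=\prod_\rho(1-\rho T).$$
For $1\leqslant i\leqslant r$, set
$$\delta_i=\frac{\sigma_{s+i}(C)-\sigma_{iu+1}(C)^s}{i}=\frac1i\sum_\rho\rho^s(\rho^i-\rho^{iq}),$$
and let
$$E_g=C(T)\bigg(1+\sum_{i=1}^r\delta_iT^{s+i}\bigg)\in U_k.$$
Then $\sigma_j(E_g)=\sigma_j(C)$ for $j\leqslant s$, while
$$\sigma_{s+i}(E_g)=\sigma_{s+i}(C)-i\delta_i=\sigma_{iu+1}(E_g)^s.$$
So $E_g\in G_k$ by Lemma 2.3. Since $W(X)=\sum_{i=1}^ra_{r-i}X^i/i$, we get
$$c_k(E_g)=\sum_{i=1}^ra_{r-i}\delta_i=\sum_\rho\rho^s\big(W(\rho)-W(\rho^q)\big)=\Phi(g).\tag{3.3}$$
Note also that $c_j(E_g)=0$ for $r\leqslant j\leqslant s$.

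*Case 1: $r$ is even.* Here $k=2h+1$, so $k-h-1=h$. The exceptional cosets are the $q^{r-1}$ cosets $E_gH$. By Lemma 2.1 and (3.3),
$$q^hP_k(a)=\frac{q^h-q^{r-1}}q+|\{g\in\mathcal M_{r-1}:\ \Phi(g)=a\}|.$$
This is (1.5).

*Case 2: $r$ is odd.* Here $k=2h$, so the coefficient $c_h$ of an exceptional coset is unrestricted. For $y\in\mathbb F_q$, put
$$Z_y=1+yT^h+\frac{y^2}2T^{2h}.$$
We have $TZ_y'\equiv hyT^hZ_y\pmod{T^{k+1}}$, and so $\sigma_j(Z_y)=0$ for all $j\ne h$. By (3.1), the index $h$ does not occur in (2.4). Hence $Z_y\in G_k$.

The exceptional cosets are therefore the $q^r$ cosets $E_gZ_yH$. Since $c_h(E_g)=0$, (3.3) gives
$$c_k(E_gZ_y)=\Phi(g)+\frac{y^2}2.$$
For fixed $g$, this equals $a$ for exactly $1+\eta(2a-2\Phi(g))$ values of $y$. Thus
$$q^hP_k(a)=\frac{q^h-q^r}q+\sum_{g\in\mathcal M_{r-1}}\big(1+\eta(2a-2\Phi(g))\big),$$
which is (1.4).

Finally, let $p>5$ and $r=3$. The hypothesis $6u+2<pu+3$ is satisfied. Reducible quadratics have $\Phi(g)=0$, so they contribute nothing to (1.4) when $a=0$.

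Let $g$ be an irreducible monic quadratic with roots $\alpha$ and $\beta=\alpha^q$. Its discriminant $\Delta=(\alpha-\beta)^2$ is a nonsquare in $\mathbb F_q$. From $W'(X)=(X-\alpha)(X-\beta)$ we get $W(\alpha)-W(\beta)=-(\alpha-\beta)^3/6$. As $s$ is a power of $p$, it follows that
$$\Phi(g)=(\alpha^s-\beta^s)\big(W(\alpha)-W(\beta)\big)=-\frac{(\alpha-\beta)^{s+3}}6=-\frac{\Delta^{(s+3)/2}}6.$$
Since $f$ is odd, $\eta(3)=(\frac3p)$. Therefore
$$\eta(-2\Phi(g))=\eta(3)(-1)^{(s+3)/2}=\Big(\frac3p\Big)(-1)^{(s-1)/2}=\Big(\frac3p\Big)\Big(\frac{-1}p\Big)^{(f+1)/2}.$$
This sign is the same for all $q(q-1)/2$ irreducible monic quadratics. Substituting it into (1.4), with $k=s+3$ and $a=0$, we obtain (1.6). $\square$

## 4. Proof of Theorem 1.2

We use the random series (2.5). For $i\geqslant0$, put
$$A_i(T)=\prod_{0\leqslant j<i}E_j(T^{p^j}).$$
Since $\deg E_j\leqslant(p-1)^2$, we have
$$\deg A_i\leqslant(p-1)(p^i-1)<p^{i+1}.\tag{4.1}$$

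(i) If $k<p$, then $P_k(0)=1/p$. Suppose that $k\geqslant p$, and write
$$k=k'+p^Lk''\qquad\text{with }L\geqslant0,\quad 0\leqslant k'<p^L,\quad p\leqslant k''<p^2.$$
Then $\mathbf E(T)=A_L(T)\tilde{\mathbf E}(T^{p^L})$, where $\tilde{\mathbf E}$ is distributed like $\mathbf E$ and is independent of $A_L$. Consequently
$$c_k(\mathbf E)=c_{k''}(V\tilde{\mathbf E}),\qquad\text{where}\quad V(T)=\sum_{j\geqslant0}c_{k'+jp^L}(A_L)T^j.$$

If $V=0$, then $c_k(\mathbf E)=0$. If $V\ne0$, then $\deg V\leqslant p-2$ by (4.1), so $V=T^jV_1$ with $V_1(0)\neq0$ and $1\leqslant k''-j<p^2$. Conditioning on $V$ and applying Lemma 2.4 to $V_1$, we obtain
$$P_k(0)\geqslant z+(1-z)\frac{p-1}{p^2},\qquad\text{where }z=\Pr(V=0).\tag{4.2}$$
This proves (1.8).

(ii) By (4.2), it suffices to show that
$$z>\frac1{p^2-p+1}.\tag{4.3}$$
Put $R=p^{2p}$ and $\theta=\Pr(E_i=1)=p^{1-p}$. Then
$$(1-\theta)^R\leqslant(1-\theta^2)^R\leqslant e^{-p^2}<\frac1{10}.$$

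Let $k=\sum_ik_ip^i$ be the base $p$ expansion of $k$, and let $l=\nu_p(k)$. Since $K_p\leqslant k/p^l<p^{L+2-l}$, the interval $l<i<L$ contains at least $2R^2$ integers. So it contains $2R$ disjoint blocks of $R$ consecutive integers. Either every block contains an index $i$ with $k_i\neq0$, or $k_i=0$ throughout some block.

*Case 1: every block contains a nonzero digit.* We can then choose $R$ indices $i$ with $l<i<L$ and $k_i\ne0$, no two of them adjacent. Suppose that $E_{i-1}=E_i=1$ for one of these indices. Then
$$A_L(T)=A_{i-1}(T)B(T^{p^{i+1}})$$
for some polynomial $B$. By (4.1), every exponent occurring in $A_L$ has least nonnegative residue below $p^i$ modulo $p^{i+1}$. On the other hand, $k'+jp^L\equiv k\pmod{p^{i+1}}$ has residue at least $p^i$. Hence $V=0$.

These $R$ events are independent, and each has probability $\theta^2$. So $z>9/10$, and (4.3) holds.

*Case 2: $k_i=0$ for $t\leqslant i<t+R$, where $l<t$ and $t+R\leqslant L$.* Let $k^*$ be the least nonnegative residue of $k$ modulo $p^t$. It is positive because $t>l$.

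Suppose that $c_{k^*}(A_t)=0$ and that $E_i=1$ for some $i$ with $t\leqslant i<t+R$. Then
$$A_L(T)=A_i(T)B(T^{p^{i+1}})$$
for some polynomial $B$. We have $k'+jp^L\equiv k^*\pmod{p^{i+1}}$ and $\deg A_i<p^{i+1}$. So every coefficient of $V$ is a multiple of $c_{k^*}(A_i)=c_{k^*}(A_t)=0$. Again $V=0$.

The event $c_{k^*}(A_t)=0$ has probability $P_{k^*}(0)$, and is independent of $E_t,\ldots,E_{t+R-1}$. By part (i) and $p\geqslant3$,
$$z\geqslant P_{k^*}(0)\big(1-(1-\theta)^R\big)>\frac9{10}\cdot\frac{p-1}{p^2}>\frac1{p^2-p+1}.$$
Thus (4.3) holds in both cases, and the theorem follows. $\square$
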